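\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm{(\arabic{enumi})}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{{\mathbb R}P}
\newcommand{\CP}{{\mathbb C}P}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill\qed\par\smallskip}

\begin{document}
\title[Floer cohomology of Gauss images]
{Floer cohomology of the Gauss images of isoparametric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lagrangian submanifolds of the complex hyperquadric which arise as Gauss images of isoparametric hypersurfaces in spheres.
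Firstly, we prove that their Floer cohomology over $\Z_2$ never vanishes, so that all of them are Hamiltonian non-displaceable.
Secondly, we compute it. It agrees with the singular cohomology unless the hypersurface has four distinct principal curvatures and one of its focal submanifolds is homologically non-trivial in the real projective space, in which case it is strictly smaller.
We also determine the singular cohomology. This solves three problems posed by Iriyeh, Ma, Miyaoka and Ohnita.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $L$ be a closed connected Lagrangian submanifold of a symplectic manifold $X$.
It is {\it monotone} if the area and the Maslov index are positively proportional on $\pi_2(X,L)$.
If its minimal Maslov number $s$ is at least two, the Floer cohomology $HF(L)$ is a graded module over $\Lambda=\Z_2[T,T^{-1}]$, where $\deg T=s$.
Following \cite{BC}, we call $L$ {\it wide} if $HF(L)\cong H^*(L)\otimes\Lambda$ and {\it narrow} if $HF(L)=0$.
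If $L$ is not narrow, it is {\it non-displaceable}: it meets its image under every Hamiltonian diffeomorphism.
Throughout the paper, (co)homology has coefficients in $\Z_2$ unless others are indicated.

The complex hyperquadric $Q_n\subset\CP^{n+1}$, $n\geq2$, is the space of oriented great circles in $S^{n+1}$.
The {\it Gauss map} $\mathcal G:N\to Q_n$ of an oriented hypersurface $N\subset S^{n+1}$ assigns to each point the normal great circle through it, and is a Lagrangian immersion.
Suppose that $N$ is closed, connected and {\it isoparametric}, that is, its principal curvatures are constant.
By M\"unzner \cite{Mu}, the number $g$ of distinct principal curvatures is $1,2,3,4$ or $6$, and $N$ is a tube around each of two {\it focal submanifolds} $M_+$ and $M_-$.
Their codimensions are $m_++1$ and $m_-+1$, where $m_\pm$ are the multiplicities of the principal curvatures.
The {\it Gauss image} $L=\mathcal G(N)\cong N/\Z_g$ is an embedded, minimal and monotone Lagrangian submanifold with minimal Maslov number
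$$
s=\frac{2n}{g}=m_++m_-
$$
(results of Palmer, Ma and Ohnita; see \cite[Section 2]{IMMO}).
For $g=1,2$ these are the real forms of $Q_n$, which are wide by Oh \cite{Oh95}.

Iriyeh, Ma, Miyaoka and Ohnita \cite{IMMO} began the Floer theoretic study of the case $g\geq3$, and ended their paper with three problems:
\begin{enumerate}
\item to decide the non-displaceability of the Gauss images which their method does not reach;
\item to determine $HF(L)$ for $(g,n)=(3,3)$ and for $g=4,6$;
\item to describe $H_*(L)$ explicitly for $g=4,6$.
\end{enumerate}
Our purpose is to solve these problems.

\subsection{Non-displaceability of Gauss images}

We start from the following result.

\begin{thm}[\cite{IMMO}, Theorem 1.1 and Section 3] \label{thm:IMMO}
A Gauss image is non-displaceable, except possibly when $g\geq3$ and $\min\{m_+,m_-\}=1$.
If $g=3$, it is a $\Z_2$-homology sphere, and it is wide for $n=6,12,24$.
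\end{thm}

For $g=4,6$ this was proved with Damian's lifted Floer homology \cite{Da}, and $HF(L)$ itself was not computed.
The Gauss image with $(g,n)=(3,3)$ is the tetrahedral Lagrangian in $Q_3$, which Smith \cite{Sm} showed to be wide by an analysis of holomorphic discs.
The cases left in Problem (1) are the infinite family with $g=4$ and multiplicities $(1,k)$, and the case $(g,n)=(6,6)$.
We treat all cases at once.

\begin{thm} \label{thm:A}
The Gauss image $L\subset Q_n$ of every isoparametric hypersurface satisfies $HF(L)\neq0$.
In particular, it is non-displaceable.
\end{thm}

\subsection{Wideness of Gauss images}

If $g$ is even, then $N$ and $M_\pm$ are invariant under $x\mapsto-x$.
We write $\bar N$ and $\bar M_\pm$ for their images in $\RP^{n+1}$.

\begin{dfn} \rm
A focal submanifold $M_\pm$ is {\it essential} if the class $[\bar M_\pm]\in H_*(\RP^{n+1})$ is not zero.
\end{dfn}

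For $g\geq4$ at most one focal submanifold is essential (Lemma \ref{lem:LH}), so we may name them in such a way that $M_+$ is not.
Here is our main result.

\begin{thm} \label{thm:B}
Let $L\subset Q_n$ be the Gauss image of an isoparametric hypersurface.
\begin{enumerate}
\item If $g\neq4$, then $L$ is wide.
\item If $g=4$ and neither focal submanifold is essential, then $L$ is wide.
\item If $g=4$ and $M_-$ is essential, then
$$
HF(L)\cong H^*(\RP^{m_-}\times S^{m_+})\otimes\Lambda
$$
as graded $\Lambda$-modules, and $L$ is neither wide nor narrow.
\end{enumerate}
\end{thm}

\begin{rem} \rm
Biran and Cornea \cite{BC} conjectured that every monotone Lagrangian submanifold is wide or narrow.
This is already known to fail: Hicks \cite{Hi} constructed a counterexample from an idea of Abouzaid and Auroux.
Item (3) shows that it also fails among Gauss images.
\end{rem}

\subsection{The complete list}

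Theorems \ref{thm:A} and \ref{thm:B} do not use the classification of isoparametric hypersurfaces.
By that classification (see \cite{CCJ}, \cite{Im}, \cite{Ch} and the references in \cite{Ch}), a hypersurface with $g=4$ is either homogeneous with multiplicities $(2,2)$ or $(4,5)$, or of {\it OT-FKM type} \cite{FKM}.
The latter is built from a Clifford system $P_0,\dots,P_m$ on $\R^{2l}$, and has $n=2l-2$ and multiplicities $m$ and $m'=l-m-1$.
For this type consider the condition
\begin{equation}\tag{H}
m\in\{1,2,4,8\}\quad\text{and}\quad l/m\ \text{is odd}.
\end{equation}

\begin{thm} \label{thm:C}
For $g\geq3$ we have $H^*(L)\cong H^*(Z)$ as graded vector spaces and $HF(L)\cong H^*(Z')\otimes\Lambda$ as graded $\Lambda$-modules, where $Z$ and $Z'$ are as follows.
\begin{center}\small\upshape
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c}
$g$ & hypersurface & $Z$ & $Z'$\\ \hline
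$3$ & any & $S^n$ & $Z$\\
$6$ & any & $\RP^{n/2}\times S^{n/2}$ & $Z$\\
$4$ & OT-FKM, not (H), $\binom{l}{m+1}$ even & $\RP^{l-1}\times S^m\times S^{m'}$ & $Z$\\
$4$ & OT-FKM, not (H), $\binom{l}{m+1}$ odd & $\RP^{n-m}\times S^m$ & $Z$\\
$4$ & OT-FKM, (H) & $\RP^{m'}\times S^m\times S^{l-1}$ & $\RP^{m'}\times S^m$\\
$4$ & multiplicities $(2,2)$ & $\RP^4\times S^4$ & $\RP^2\times S^2$\\
$4$ & multiplicities $(4,5)$ & $\RP^9\times S^9$ & $\RP^5\times S^4$
\end{tabular}
\end{center}
\end{thm}

The first row is the known one from \cite{IMMO} and \cite{Sm}.
The invariance of Floer cohomology gives

\begin{cor} \label{cor:int}
If $\phi$ is a Hamiltonian diffeomorphism of $Q_n$ and $\phi(L)$ is transverse to $L$, then $\#(L\cap\phi(L))\geq\dim H^*(Z')$.
\end{cor}

\subsection{Organization of the paper}

Our method comes from Iriyeh \cite{Ir}.
He showed, for certain Lagrangian submanifolds of $\CP^n$, that the $\Z_2$-Euler class of the normal bundle of $\CP^n\subset\CP^{n+1}$ vanishes on them, and combined this with the Floer--Gysin sequence of Biran and Khanevsky \cite{BK}.
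The complement of his divisor is subcritical, so the outcome is that the Floer cohomology vanishes.
We apply the same idea to the divisor $Q_n\subset\CP^{n+1}$.
The Euler class vanishes again, but the complement is now a disc bundle in $T^*\RP^{n+1}$, and the outcome is that $HF(L)$ is one half of a Floer cohomology in this cotangent bundle.
We compute the latter by means of the conormal bundles of the focal submanifolds.

For the real forms, the circle bundles in cotangent bundles which we use were studied by Oakley and Usher \cite{OU} and, when $g=1$, by Abouzaid and Diogo \cite{AD}.
Bae, Kang and Kim \cite{BKK} have related $HF(L)$ to the Rabinowitz Floer homology of a Legendrian lift of $L$ when $s>2$.
Their work is close to ours in spirit, but we do not use it, and we allow $s=2$.

Section 2 describes the circle bundles and some topological facts.
Section 3 sets up the Floer theory.
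In Section 4 we prove Theorem \ref{thm:A} and Theorem \ref{thm:B}\,(1), and in Section 5 the rest of Theorem \ref{thm:B}.
Theorem \ref{thm:C} is proved in Section 6.
Section 7 raises a question on sharpness.

\section{Gauss images and their circle bundles}

From now on $g\geq3$.
We recall M\"unzner's description \cite{Mu}.
There is a homogeneous polynomial $f$ of degree $g$ such that $N$ is a regular level of $f|_{S^{n+1}}$ and $M_\pm$ is the level $\pm1$.
For $p\in N$ let $\gamma_p$ be the unit speed great circle which leaves $p$ in the direction of the gradient.
Then
$$
f(\gamma_p(\theta))=\cos g(\theta-\theta_+)
$$
for a constant $\theta_+\in(0,\pi/g)$.
Put $\theta_-=\theta_+-\pi/g$.
The map $p\mapsto\gamma_p'(\theta_\pm)$ identifies $N$ with the unit normal bundle of $M_\pm$.
We denote its projection by $\rho_\pm:N\to M_\pm$ and its fibrewise antipodal map by $\iota_\pm$, so that $\iota_\pm(p)=\gamma_p(2\theta_\pm)$.
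The complement of either focal submanifold deformation retracts onto the other along the circles $\gamma_p$.
The deck group of $\mathcal G:N\to L$ is generated by
$$
\sigma(p)=\gamma_p(2\pi/g)=\iota_-\iota_+(p).
$$
If $g$ is even, then $\sigma^{g/2}=-1$, all these maps descend to $\bar N$, and $\bar N\to L$ is a covering of degree $g/2$.
We write $t$ for the generator of $H^1(\RP^{n+1})$ and for its restrictions.

\subsection{Two circle bundles}

Collapsing the orbits of the geodesic flow on the boundary of a disc bundle in $T^*S^{n+1}$ gives $Q_{n+1}$, and the same operation on $T^*\RP^{n+1}$ gives $\CP^{n+1}$.
In both cases the collapsed boundary is the divisor $Q_n$ (see \cite{Au}, \cite{OU}).
After rescaling, the Lagrangian circle bundles over $L$ in the sense of Biran \cite{Bi} are therefore
$$
\Gamma=\{(\gamma_p(\theta),\gamma_p'(\theta))\mid p\in N,\ \theta\in\R\}\subset T^*S^{n+1}
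$$
and $\bar\Gamma=\Gamma/\{\pm1\}\subset T^*\RP^{n+1}$.
We use $\bar\Gamma$, and bars in general, only for even $g$.
The normal bundle of $Q_n$ in $\CP^{n+1}$ is $\mathcal O(2)$, so {\it the $\Z_2$-Euler class of $\bar\Gamma\to L$ is zero}.

The manifold $\Gamma$ is the mapping torus
\begin{equation} \label{eq:torus}
\Gamma=(N\times\R)/(p,\theta+2\pi/g)\sim(\sigma(p),\theta),
\end{equation}
and the Liouville form $\lambda$ restricts to $d\theta$ on it.
Let $\vartheta\in H^1(\Gamma;\Z)$ be the primitive class $[g\,d\theta/2\pi]$, and let $\mu\in H^1(\Gamma;\Z)$ be the Maslov class relative to the cotangent fibres.
The circle bundle $\Gamma$ is monotone with the same minimal Maslov number as $L$ (\cite{Bi}, \cite{BK}).
Since $T^*S^{n+1}$ is simply connected, this means that
\begin{equation} \label{eq:mono}
[\lambda|_\Gamma]=\frac{2\pi}{g}\,\vartheta,\qquad \mu=s\,\vartheta.
\end{equation}
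Formulas (\ref{eq:torus}) and (\ref{eq:mono}) also hold with bars, as $H^1(\bar\Gamma;\Z)\to H^1(\Gamma;\Z)$ is injective.

Let $K_\pm$ be the conormal bundle of $M_\pm$.
The circle $\gamma_p$ lies on $M_\pm$ exactly at the times $\theta_\pm+(2\pi/g)\Z$.
Hence $K_\pm\cap\Gamma$ is the unit conormal bundle, which is the fibre $N\times\{\theta_\pm\}$ of (\ref{eq:torus}).
This intersection is clean: it is a hypersurface of $\Gamma$, and $\partial_\theta$ is not tangent to $K_\pm$ because $\lambda|_{K_\pm}=0$.
The same is true with bars.

\subsection{Topological lemmas}

\begin{lem} \label{lem:LH}
\begin{enumerate}
\item There is $v\in H^{m_+}(M_-)$ such that $\rho_-^*v$ is non-zero on the fibres of $\rho_+$, and $H^*(N)$ is a free $H^*(M_+)$-module with basis $1,\rho_-^*v$.
If $M_+$ is not essential, the same holds with bars.
The roles of $+$ and $-$ may be interchanged.
\item If $g=4$ or $6$, at most one focal submanifold is essential.
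\end{enumerate}
\end{lem}

\begin{pf}
(1) The Thom class in $H^{m_++1}(S^{n+1},S^{n+1}\setminus M_+)$ maps to zero in $H^*(S^{n+1})$.
So it is the coboundary of a class $v\in H^{m_+}(S^{n+1}\setminus M_+)=H^{m_+}(M_-)$.
This class is non-zero on the linking spheres of $M_+$, and the Leray--Hirsch theorem applies.
The argument works in $\RP^{n+1}$ when $[\bar M_+]=0$.

(2) Otherwise the disjoint submanifolds $\bar M_\pm$ would be dual to $t^{m_\pm+1}$, which gives $t^{s+2}=0$.
But $s+2\leq2s\leq n$.
\end{pf}

The next two facts are classical.

\begin{lem} \label{lem:inv}
\begin{enumerate}
\item Let $\rho:S(\nu)\to Y$ be the sphere bundle of a vector bundle of rank $k+1\geq2$ over a closed manifold, and $\iota$ its antipodal map.
Then $\iota^*x+x=\rho^*(w_k(\nu)\,\rho_*x)$ for all $x\in H^*(S(\nu))$, where $\rho_*$ is integration along the fibre.
\item If $\iota$ is a free involution of a closed connected $2s$-manifold, then $x\cup\iota^*x=0$ for every class $x$ of degree $s$.
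\end{enumerate}
\end{lem}

\begin{pf}
(1) The diagonal and the antidiagonal are disjoint sections of the first projection $S(\nu)\times_YS(\nu)\to S(\nu)$.
The sum of their dual classes has fibre integral zero, so it comes from the base.
Restricting to the diagonal shows that it is $w_k(\nu)$.
Now multiply by the pull-back of $x$ from the second factor and integrate along the fibre.

(2) The class $x\cup\iota^*x$ is pulled back from the quotient, where it is given by Steenrod's external square.
The pull-back under a double covering is zero in the top degree (cf.\ \cite[Section VII.7]{Br}).
\end{pf}

\section{Floer cohomology and the Floer--Gysin sequence}

\subsection{Positive coefficients}

Put $R=\Z_2[T]$.
All complexes below have the form $C_0\otimes R$, with $C_0$ non-negatively graded and with differential $d_0+Td_1+\cdots$.
If $H$ is the cohomology of such a complex, setting $T=0$ gives the {\it reduction} $r$ and an exact sequence
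$$
\cdots\to H^{j-s}\xrightarrow{\ T\ }H^j\xrightarrow{\ r\ }H^j(C_0,d_0)\to H^{j+1-s}\to\cdots.
$$
Thus $r$ is onto if and only if $H$ has no $T$-torsion.
In that case $H$ is free, and homogeneous elements whose reductions are linearly independent are independent over $R$.
Moreover, an $R$-linear chain map which is a quasi-isomorphism at $T=0$ is a quasi-isomorphism, because $T$ acts invertibly on the cohomology of its cone, which is bounded below.

For a monotone Lagrangian submanifold $L$ we denote by $HF^+(L)$ the cohomology of the pearl complex over $R$ (see \cite{BC}).
It is a unital $R$-algebra with a reduction to $H^*(L)$, and $HF(L)=HF^+(L)\otimes_R\Lambda$.
The two versions agree in all large degrees.
We need the Floer--Gysin sequence in its positive version, for the two divisors of Section 2.1.

\begin{thm}[Biran--Khanevsky \cite{BK}] \label{thm:BK}
There are a class $e_F\in HF^{+,2}(L)$ and an exact sequence of $R$-modules
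$$
\to HF^{+,j-2}(L)\xrightarrow{*e_F}HF^{+,j}(L)\xrightarrow{\ i\ }HF^{+,j}(\Gamma)\to HF^{+,j-1}(L)\to
$$
which the reductions map to the classical Gysin sequence of $\Gamma\to L$.
In particular, $r(e_F)$ is the $\Z_2$-Euler class.
The same holds for $\bar\Gamma$.
\end{thm}

\subsection{The cyclic covering and the conormal bundles}

Everything in this subsection holds with and without bars.
Put $A=HF^+(\Gamma)$.
We combine Damian's lifted complex \cite{Da} for the covering $N\times\R\to\Gamma$ with the Floer complex of a clean intersection (\cite{Po}, \cite{Sc}).

\begin{pro} \label{pro:package}
There are complexes as in Section $3.1$ whose cohomologies $U$, $F_+$ and $F_-$ have reductions to $H^*(N)$ and the following properties.
\begin{enumerate}
\item $U$ is a right $A$-module with an element $1$ of degree zero and an $A$-linear automorphism $z$ such that $r(1)=1$, $rz=\sigma^*r$ and $r(x\cdot b)=r(x)\,r(1\cdot b)$.
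There is an exact sequence
\begin{equation} \label{eq:Wang}
\cdots\to A^j\xrightarrow{b\mapsto1\cdot b}U^j\xrightarrow{z-1}U^j\to A^{j+1}\to\cdots,
\end{equation}
whose first map reduces to the restriction $H^*(\Gamma)\to H^*(N)$.
\item $F_\pm$ is an $(H^*(M_\pm),A)$-bimodule, and $r(h\circ x)=\rho_\pm^*h\cup r(x)$, where $\circ$ denotes the left action.
\item There are isomorphisms $\Phi_\pm:U\to F_\pm$ of right $A$-modules with $r\Phi_\pm=r$.
\end{enumerate}
\end{pro}

\begin{pf}
Let $K$ be $K_+$ or $K_-$, and $C=K\cap\Gamma\cong N$.
We form the Floer complexes $CF(\Gamma,\Gamma)$, $CF(K,K)$ and $CF(K,\Gamma)$ with perturbations of size $\epsilon$ given by Morse functions on $\Gamma$, $K$ and $C$.
The generators are the critical points, graded by the Morse index.
Products count triangles and are written in the order $CF(L_0,L_1)\otimes CF(L_1,L_2)\to CF(L_0,L_2)$.
The curves stay in a compact set by the maximum principle.

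{\it Weights.}
The part of the boundary of a strip or polygon $w$ which lies on $\Gamma$ is a loop, or a path with ends on $C$ which we close up inside $C$.
Let $j(w)$ be the value of $\vartheta$ on this loop.
It is well defined since $C$ is connected and $\vartheta|_C=0$.
Both $\lambda$ and the Maslov class vanish on a conormal bundle.
So by (\ref{eq:mono}) the energy of $w$ is $2\pi j(w)/g+O(\epsilon)$, and its index exceeds the Morse theoretic one by $s\,j(w)$.
We count $w$ with the weight $T^{j(w)}$.
For small $\epsilon$ we have $j(w)\geq0$, so all operations are graded and defined over $R$.
The same estimate for the PSS map \cite{BC} identifies the cohomology of $CF(\Gamma,\Gamma)$ with $A$.

The curves with $j(w)=0$ have energy $O(\epsilon)$, and their counts are the local ones known from the exact case.
The differentials are the Morse differentials of $\Gamma$, $K$ and $C$ (\cite{Oh96}, \cite[Theorem 3.4.11]{Po}).
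The products induce the cup product, preceded by restriction to $C$ when one factor is in $CF(K,\Gamma)$ (\cite[Theorem 5]{Bu}, \cite{Ab}, \cite[Proposition 2.8]{Ok}).

{\it Local coefficients.}
Let $\mathcal P$ be the local system on $\Gamma$ whose stalk has the fibre of $N\times\R\to\Gamma$ as a basis.
We write $\Gamma_{\mathcal P}$ for $\Gamma$ with this local system.
Operations involving $\Gamma_{\mathcal P}$ count the same curves as before, together with parallel transport along the boundary.
The identifications above respect homotopy classes of boundary paths, so they hold with these coefficients too (cf.\ \cite{Da}, \cite[Section 2]{Kr}).
At $T=0$ the complex $CF(\Gamma_{\mathcal P},\Gamma)$ computes $H^*(\Gamma;\mathrm{Hom}(\mathcal P,\Z_2))=H^*(N\times\R)$, and $CF(K,\Gamma_{\mathcal P})$ computes $H^*(C;\mathcal P)$.

{\it Bubbling.}
There are no holomorphic spheres, and $K$ bounds no holomorphic discs.
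As usual for monotone Lagrangians \cite{Oh93}, discs on $\Gamma$ affect only the equation $d^2=0$, and only if $s=2$.
In that case $d^2=\kappa T\cdot\mathrm{id}$ on $CF(K,\Gamma)$, where $\kappa\in\Z_2$ counts the discs of Maslov index two through a point of $\Gamma$.
The sum of the generators of index zero is a cocycle of $CF(K,\Gamma)$: it is a Morse cocycle, and $d_j$ takes it to index $1-js<0$ for $j\geq1$.
Hence $\kappa=0$.
By (\ref{eq:mono}), $\mathcal P$ has the same monodromy around all discs of index two, so these discs also cancel with coefficients in $\mathcal P$.
Thus $d^2=0$ in all our complexes.

{\it Conclusion.}
Let $U$ be the cohomology of $CF(\Gamma_{\mathcal P},\Gamma)$.
Let $z$ be the deck transformation and $1$ the class of the augmentation $\mathcal P\to\Z_2$.
The exact sequence of local systems $0\to\mathcal P\xrightarrow{z-1}\mathcal P\to\Z_2\to0$ gives (1).
Let $F_\pm$ be the cohomology of $CF(K_\pm,\Gamma)$.
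The Floer cohomology ring of the exact Lagrangian $K_\pm$ is $H^*(M_\pm)$, so (2) is the associativity of the product.

Finally, the lift $N\times\{\theta_\pm\}$ of $C$ is a section of $\mathcal P|_C$.
It gives a Morse cocycle $e_\pm\in CF^0(K_\pm,\Gamma_{\mathcal P})$, which is a Floer cocycle by the degree argument just used.
Put $\Phi_\pm(x)=e_\pm\cdot x$.
This map is $A$-linear by associativity.
At $T=0$ it induces the restriction $H^*(N\times\R)\to H^*(N\times\{\theta_\pm\})$, which is an isomorphism.
Therefore $\Phi_\pm$ is an isomorphism.
\end{pf}

\section{Non-vanishing of the Floer cohomology}

We write $\bar A$ and $\bar U$ for the modules which belong to $\bar\Gamma$.
Through $\Phi_+$ and $\Phi_-$, the module $U$ acquires left actions of both $H^*(M_+)$ and $H^*(M_-)$.
The point of the next proposition is to use the two actions together.

\begin{pro} \label{pro:free}
The following hold, the first two with and without bars.
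\begin{enumerate}
\item $U$ is a free $R$-module, and $r$ induces $U/TU\cong H^*(N)$.
\item There are degree preserving linear maps $E_\pm:H^*(M_\pm)\to U$ with $rE_\pm=\rho_\pm^*$ such that, for $b\in A$ and $h,h'\in H^*(M_\pm)$,
\begin{equation} \label{eq:E}
1\cdot b=E_\pm(h')\quad\Longrightarrow\quad E_\pm(h)\cdot b=E_\pm(hh').
\end{equation}
\item For even $g$ there is an $R$-linear map $\Pi:\bar U\to U$ which commutes with $z$ and satisfies $r\Pi=\pi^*r$ and $\Pi E_\pm=E_\pm\pi^*$.
Here $\pi$ denotes the double coverings $N\to\bar N$ and $M_\pm\to\bar M_\pm$.
\end{enumerate}
\end{pro}

\begin{pf}
Put $E_\pm(h)=h\circ1$.
Then (\ref{eq:E}) is the identity $(h\circ1)\cdot b=h\circ(1\cdot b)=h\circ(h'\circ1)$.
For (1), in the barred case we may assume that $M_+$ is not essential.
The image of $r$ contains $1$ and the class $\rho_-^*v=rE_-(v)$ of Lemma \ref{lem:LH}, and it is stable under $H^*(M_+)$.
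So $r$ is onto, which proves (1).

For (3), we use on $T^*S^{n+1}$ the auxiliary data pulled back from $T^*\RP^{n+1}$.
Every strip or polygon in $T^*\RP^{n+1}$ has exactly two lifts.
Hence sending a generator to the sum of its two lifts commutes with the differentials, with $z$ and with the products, and it preserves $1$ and $e_\pm$.
\end{pf}

By (1), a class in $H^*(N)$ of degree less than $s$ has exactly one homogeneous lift to $U$.
This lift is fixed by $z$ if the class is fixed by $\sigma^*$.
A class of degree $s$ has two lifts, which differ by $T=T\cdot1$.

\smallskip

\begin{pf}[Proof of Theorem \ref{thm:A} and Theorem \ref{thm:B}\,(1)]
The cases $g=1,2$ are known, so let $g\geq3$.
Consider the composition
$$
J:HF^+(L)\xrightarrow{\ i\ }A\longrightarrow U.
$$
It is $R$-linear and satisfies $rJ=\mathcal G^*r$.
The unit of $HF^+(L)$ goes to a non-zero element of the free module $U$.
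So it is not $T$-torsion, and $HF(L)\neq0$.

Let $g=3$, and suppose that $HF^+(L)$ has a non-zero homogeneous torsion element $x$.
Take one of least degree.
Then $x$ is not divisible by $T$, so $r(x)\neq0$.
The map $\mathcal G^*$ is injective, because $N\to L$ has odd degree.
Thus $J(x)$ is a non-zero torsion element of $U$, which is impossible.
Therefore $HF^+(L)\cong H^*(L)\otimes R$, and $L$ is wide.
For $g=6$ the same argument applies to $\bar\Gamma$, since $\bar N\to L$ has degree three.
\end{pf}

For $g=4$ both coverings have even degree.
Here we use the vanishing of the Euler class, as in \cite{Ir}.

\begin{lem} \label{lem:euler}
Let $g$ be even. For every $j$ we have
\begin{eqnarray*}
\dim HF^{+,j}(L)&=&\dim\ker(z-1:\bar U^j\to\bar U^j),\\
\dim H^j(L)&=&\dim\ker(\sigma^*-1:H^j(\bar N)\to H^j(\bar N)).
\end{eqnarray*}
\end{lem}

\begin{pf}
The class $e_F$ of $\bar\Gamma\to L$ has degree two and reduces to zero.
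So it is zero, or else $s=2$ and $e_F=T$.
In the second case Theorem \ref{thm:BK} would give $HF(\bar\Gamma)=0$.
This is impossible, since the unit of $\bar A$ maps to the non-torsion element $1\in\bar U$.
Hence $e_F=0$.

Let $q_j$ and $k_j$ be the two sides of the first formula.
Theorem \ref{thm:BK} and (\ref{eq:Wang}) give
$$
q_j+q_{j-1}=\dim\bar A^j=k_j+k_{j-1}.
$$
Both sequences vanish for $j<0$, so they agree.
The second formula follows in the same way from the classical Gysin and Wang sequences.
\end{pf}

\section{Floer cohomology in the case of four principal curvatures}

In this section $g=4$, so that $n=2s$.
By Lemma \ref{lem:euler} we have to compute $z$ on $\bar U$.
We first find one quantum term of $z$ over the sphere, and then ask whether it is visible over the projective space.
We omit $\rho_\pm^*$ from the notation.

\subsection{The quantum term}

By \cite{Mu}, the group $H^j(M_\pm)$ is $\Z_2$ for $j=0,m_\mp,s,s+m_\mp$ and zero otherwise, and $H^j(N)=H^j(M_+)\oplus H^j(M_-)$ for $0<j<n$.
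Let
$$
x_\pm\in H^{m_\mp}(M_\pm),\qquad u_\pm\in H^s(M_\pm)
$$
be the generators.
By Lemma \ref{lem:LH}, $H^*(N)$ is free over $H^*(M_\pm)$ with basis $1,x_\mp$.
So $x_+x_-$ lies in neither $H^s(M_+)$ nor $H^s(M_-)$, and
\begin{equation} \label{eq:xx}
x_+x_-=u_++u_-.
\end{equation}

\begin{lem} \label{lem:classical}
The map $\sigma^*$ is the identity on $H^s(N)$, and it fixes $x_+$ or $x_-$.
\end{lem}

\begin{pf}
We have $u_\pm^2=0$ for dimensional reasons, so $u_+u_-\neq0$ by Poincar\'e duality.
The involution $\iota_+^*$ fixes $u_+$, hence $\iota_+^*u_-=u_-+cu_+$ with $c\in\Z_2$.
Lemma \ref{lem:inv}\,(2) gives $c=0$.
The same holds for $\iota_-$, which proves the first claim.

The second is clear if $m_+\neq m_-$.
Otherwise $H^{m_+}(N)$ has the basis $x_+,x_-$, and $\iota_\pm^*$ fixes $x_\pm$.
If both $\iota_+^*$ and $\iota_-^*$ were non-trivial on this space, they would be distinct involutions in $GL_2(\Z_2)\cong S_3$.
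Their product would have order three, whereas $\sigma^4=1$.
So one of them is trivial, and the claim follows.
\end{pf}

The next estimate uses a large translation by the differential of a Morse function on the base, a device familiar from the study of exact Lagrangians (see \cite{Kr}).

\begin{lem} \label{lem:eight}
The kernel of $z-1:U\to U$ has rank at most $4$.
\end{lem}

\begin{pf}
By (\ref{eq:Wang}), this rank is half the rank of $HF(\Gamma)$.
So it suffices to find a Hamiltonian image of $\Gamma$ which meets $\Gamma$ transversally in eight points.
Over the complement of $M_+\cup M_-$, the manifold $\Gamma$ is the disjoint union of the graphs of $d\delta$ and $-d\delta$, where $\delta$ is the distance from $M_+$.
Fix $q\in N$ and put $\varphi(x)=\langle q,x\rangle$.
Its critical points $q,-q$ are non-degenerate and lie on $N$.

Fibrewise translation by $c\,d\varphi$ is Hamiltonian.
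The translate of $\Gamma$ can meet $\Gamma$ only over points where $|d\varphi|\leq2/c$, which for large $c$ are close to $\pm q$.
There the intersections are the zeros of the forms $d\varphi+c^{-1}(\pm d\delta\pm d\delta)$, one form for each of the four pairs of sheets.
For large $c$ each form has exactly one zero near $q$ and one near $-q$, and these zeros are non-degenerate.
\end{pf}

\begin{pro} \label{pro:quantum}
Let $y\in U^s$.
If $r(y)=x_+x_-$, then $zy=y$.
If $r(y)=u_+$ or $u_-$, then $zy=y+T$.
\end{pro}

\begin{pf}
By Lemma \ref{lem:classical} and $zT=T$, there is a linear form $\chi$ on $H^s(N)$ such that $(z-1)y=\chi(r(y))\,T$ for all $y\in U^s$.
The statement is symmetric in $+$ and $-$, so we may assume that $\sigma^*x_-=x_-$.
Then $\sigma^*x_+=x_++cx_-$, where $c=0$ unless $m_+=m_-$.
As $\sigma^*$ fixes $x_+x_-$, we have $cx_-^2=0$ in $H^*(N)$, and hence in $H^*(M_-)$.

The classes $x_\pm$ have degree less than $s$, so their lifts $E_\pm(x_\pm)$ transform under $z$ as they do under $\sigma^*$.
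By (\ref{eq:Wang}) there is $b\in A$ with $1\cdot b=E_-(x_-)$.
The element $E_+(x_+)\cdot b$ reduces to $x_+x_-$, and (\ref{eq:E}) gives
$$
(z-1)(E_+(x_+)\cdot b)=c\,E_-(x_-)\cdot b=E_-(cx_-^2)=0.
$$
Thus $\chi(x_+x_-)=0$, and $\chi(u_+)=\chi(u_-)$ by (\ref{eq:xx}).
If this common value were zero, then $z$ would fix the five elements
$$
1,\quad E_-(x_-),\quad E_+(u_+),\quad E_-(u_-),\quad E_+(u_+)\cdot b.
$$
Their reductions $1,x_-,u_+,u_-,u_+x_-$ are linearly independent, which contradicts Lemma \ref{lem:eight}.
\end{pf}

\subsection{Passing to the projective space}

We name the focal submanifolds so that $M_+$ is not essential.
Let $v\in H^{m_+}(\bar M_-)$ be the class of Lemma \ref{lem:LH}.
Then $\pi^*v=x_-$, and $H^*(\bar N)$ is free over $H^*(\bar M_+)$ with basis $1,v$.

\begin{lem} \label{lem:towers}
\begin{enumerate}
\item If $M_-$ is not essential, then $H^*(\bar M_+)$ and $H^*(\bar M_-)$ are free over $\Z_2[t]/(t^{s+1})$ with bases $1,v'$ and $1,v$, where $\pi^*v'=x_+$.
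\item If $M_-$ is essential, then $H^*(\bar M_+)$ is free over $\Z_2[t]/(t^{m_-+1})$ with basis $1,u$, where $\pi^*u=u_+$.
In $H^*(\bar N)$ we have
$$
\sigma^*u=u,\qquad\sigma^*v=v+\varepsilon t^{m_+},
$$
where $\varepsilon t^{m_+}$, $\varepsilon\in\Z_2$, is the class $w_{m_+}$ of the normal bundle of $\bar M_+$.
\end{enumerate}
In both cases $\sigma^*t=t$.
\end{lem}

\begin{pf}
The last claim holds because $\sigma$ lifts to $N$.
Decompose the graded $\Z_2[t]$-module $H^*(\bar M_+)$ into cyclic summands.
The Gysin sequence of the double covering reads
$$
0\to\mathrm{coker}\,t\xrightarrow{\ \pi^*\ }H^*(M_+)\to\ker t\to0,
$$
with degree preserving maps.
So there are two summands, and their lowest and highest degrees are, in some order, the four distinct numbers $0,m_-,s,s+m_-$.

(1) Lemma \ref{lem:LH} gives $v'\in H^{m_-}(\bar M_+)$ with $\pi^*v'=x_+$.
So the lowest degrees are $0$ and $m_-$.
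Since $\bar M_+$ is null-homologous of dimension $s+m_-$, the class $t^{s+m_-}$ vanishes on it.
Hence the summands occupy the degrees $[0,s]$ and $[m_-,s+m_-]$.
The case of $\bar M_-$ is symmetric.

(2) Now $t^{m_-+1}$ is dual to $\bar M_-$, so it vanishes on $\bar M_+$.
Hence the summands occupy the degrees $[0,m_-]$ and $[s,s+m_-]$, which gives the first claim.
The space $H^s(\bar N)$ has the basis $u,t^{m_-}v$.
We have $u^2=0$, and $ut^{m_-}v$ is the top class.
The involution $\iota_-^*$ fixes $t$ and $v$, so $\iota_-^*u=u+ct^{m_-}v$, and Lemma \ref{lem:inv}\,(2) gives $c=0$.
The involution $\iota_+^*$ fixes $t$ and $u$, and by Lemma \ref{lem:inv}\,(1) it adds to $v$ the class $w_{m_+}$ of the normal bundle.
This class is a multiple of $t^{m_+}$ because $m_+<s$.
\end{pf}

Since $\deg t=1<s$, the class $t\in H^1(\bar N)$ has a unique lift $E_+(t)=E_-(t)$, which is fixed by $z$.
Choose $\tau\in\bar A$ with $1\cdot\tau=E_\pm(t)$.
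Right multiplication by $\tau$ commutes with $z$ and reduces to multiplication by $t$.
By (\ref{eq:E}),
\begin{equation} \label{eq:tau}
E_\pm(h)\cdot\tau=E_\pm(ht)\qquad\text{for all}\quad h\in H^*(\bar M_\pm).
\end{equation}

\begin{pf}[Proof of Theorem \ref{thm:B}\,(2)]
By Lemma \ref{lem:towers}\,(1), the classes $t^i$, $vt^i$, $v't^i$, $vv't^i$ with $0\leq i\leq s$ form a basis of $H^*(\bar N)$.
Let $V_0\subset\bar U$ be the $\Z_2$-span of
$$
1\cdot\tau^i,\quad E_-(v)\cdot\tau^i,\quad E_+(v')\cdot\tau^i\qquad(0\leq i\leq s).
$$
It is stable under $\tau$, by (\ref{eq:tau}) and because $t^{s+1}=0$ on both $\bar M_\pm$.
It contains every element of degree less than $s$, in particular the images of $1$, $E_-(v)$ and $E_+(v')$ under $z$.
Hence $V_0$ is stable under $z$.

Let $y\in\bar U^s$ be a lift of $vv'$.
The class $(\sigma^*-1)(vv')$ pulls back to zero in $H^s(N)$, so it is a combination of $t^s$, $vt^{m_-}$ and $v't^{m_+}$.
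Therefore
$$
(z-1)y=y_0+cT,
$$
where $c\in\Z_2$ and $y_0\in V_0$ is a combination of $E_+(t^s)$, $E_-(vt^{m_-})$ and $E_+(v't^{m_+})$.
We apply $\Pi$.
As $\pi^*t=0$, we have $\Pi(y_0)=0$.
The element $\Pi(y)$ reduces to $x_+x_-$, so it is fixed by $z$ by Proposition \ref{pro:quantum}.
Thus $c=0$.

It follows that the span $V$ of $V_0$ and the elements $y\cdot\tau^i$, $0\leq i\leq s$, is stable under $z$.
The reduction maps $V$ isomorphically onto $H^*(\bar N)$.
So $\bar U\cong H^*(\bar N)\otimes R$, with $z$ corresponding to $\sigma^*\otimes1$.
By Lemma \ref{lem:euler}, $HF^+(L)$ and $H^*(L)\otimes R$ have the same dimension in each degree.
Hence $L$ is wide.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:B}\,(3)]
Put $a=m_-+1$.
By Lemma \ref{lem:towers}\,(2), the classes $t^i$, $vt^i$, $ut^i$, $uvt^i$ with $0\leq i<a$ form a basis of $H^*(\bar N)$, so $\bar U$ has rank $4a$.
Since $\sigma^*u=u$, the element $(z-1)E_+(u)$ is $0$ or $T$.
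Applying $\Pi$ and Proposition \ref{pro:quantum}, we find
\begin{equation} \label{eq:zu}
(z-1)E_+(u)=T.
\end{equation}
Every element of $\ker(z-1)$ has the form $1\cdot b$ with $b\in\bar A$, and then $T(1\cdot b)=(z-1)(E_+(u)\cdot b)$.
So after inverting $T$ the kernel of $z-1$ is contained in the image.
Hence its rank is at most $2a$.

Since $m_+<s$, we have $(z-1)E_-(v)=\varepsilon(1\cdot\tau^{m_+})$.
Together with (\ref{eq:zu}) this shows that
$$
y=T\,E_-(v)+\varepsilon\,E_+(u)\cdot\tau^{m_+}
$$
is fixed by $z$.
So the kernel contains the $2a$ elements
$$
1\cdot\tau^i,\qquad y\cdot\tau^i=T\,E_-(vt^i)+\varepsilon\,E_+(ut^{m_++i})\qquad(0\leq i<a).
$$
They are independent over $R$.
Indeed, the elements $1\cdot\tau^i$, $E_-(vt^i)$, $E_+(ut^i)$ with $i<a$ have independent reductions, and $E_+(ut^i)=0$ for $i\geq a$.
Thus the displayed elements form a $\Lambda$-basis of $\ker(z-1)\otimes_R\Lambda$.
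Their degrees are $i$ and $m_++i$ modulo $s$, and Lemma \ref{lem:euler} gives the formula for $HF(L)$.

On the classical side, $(\sigma^*-1)(h+h'v)=\varepsilon t^{m_+}h'$ for $h,h'\in H^*(\bar M_+)$.
So
\begin{equation} \label{eq:image}
\mathrm{im}(\sigma^*-1)=\varepsilon t^{m_+}H^*(\bar M_+),
\end{equation}
which has dimension less than $2a$.
By Lemma \ref{lem:euler} we get $\dim H^*(L)>2a$, and $L$ is not wide.
\end{pf}

\section{Singular cohomology of Gauss images}

We now prove Theorem \ref{thm:C}.
In view of Theorems \ref{thm:IMMO} and \ref{thm:B}, it remains to compute $H^*(L)$ for $g=4,6$ and to find the essential focal submanifolds.
We write $P_L(y)$ for the Poincar\'e polynomial of $L$, and $[k]=1+y+\cdots+y^{k-1}$.

\subsection{Six principal curvatures}

Here $m_+=m_-=m\in\{1,2\}$ (see \cite{IMMO}).
By \cite{Mu}, $H^{jm}(N)\cong\Z_2^2$ for $1\leq j\leq5$, and the only other non-zero groups are $H^0$ and $H^{6m}$.
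Put $N'=N/\Z_3$, so that $H^*(N')$ is the $\Z_3$-invariant part of $H^*(N)$.
For $1\leq j\leq 5$ the number $\beta_j=\dim H^{jm}(N')$ is $0$ or $2$, and $\beta_j=\beta_{6-j}$.
If $m=2$, the Euler characteristic of $N'$ is $4$, which forces $\beta_3=2$ and $\beta_1=\beta_2=0$.
If $m=1$, it is zero, which forces $\beta_3=2$ and $\beta_1=\beta_2$.

For $m=1$ the hypersurface is a principal orbit $SO(4)/D$ of the isotropy representation of $G_2/SO(4)$ by \cite{DN}.
Here $D\cong\Z_2^2$ is the $2$-torsion of a maximal torus of $G_2$, and $H^1(N)=\mathrm{Hom}(D,\Z_2)$.
The group $\Z_3$ acts through the rotations of order three in the Weyl group, which permute the three non-trivial elements of $D$ cyclically.
So $\beta_1=\beta_2=0$ in this case too.

Thus $H^j(N')=0$ for $0<j<3m$.
The Gysin sequence of the double covering $N'\to L$ gives $H^j(L)\cong\Z_2$ for $0\leq j<3m$, and Poincar\'e duality gives the same for $3m<j\leq6m$.
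The Euler characteristic of $L$ is $1+(-1)^m$, so $\dim H^{3m}(L)=2$.
Hence $P_L=[3m+1](1+y^{3m})$.

\subsection{Hypersurfaces of OT-FKM type}

Here $m_+=m$, $m_-=m'$ and $s=l-1$.
We use the description of the focal submanifolds in \cite{FKM}.
The manifold $M_+$ is the regular zero set of the even functions $\langle P_ix,x\rangle$, $0\leq i\leq m$.
So $\bar M_+$ is null-homologous and has trivial normal bundle.
The manifold $M_-$ is the unit sphere bundle of a vector bundle $\xi$ of rank $l$ over the sphere $S^m=\{\sum c_iP_i\mid\sum c_i^2=1\}$, whose fibre over $P$ is the $(+1)$-eigenspace of $P$.
Thus $\bar M_-$ is the projective bundle of $\xi$, with tautological class $t$, and
$$
H^*(\bar M_-)=H^*(S^m)[t]/(t^l+w_m(\xi)t^{l-m}).
$$
In the top degree we get $t^{l-1+m}=w_m(\xi)t^{l-1}$.
So $M_-$ is essential if and only if $w_m(\xi)\neq0$.
By Milnor \cite{Mi}, this is possible only for $m=1,2,4,8$.
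For these $m$ the Clifford system is a sum of $l/m$ irreducible systems on $\R^{2m}$.
Each contributes to $\xi$ a Hopf bundle, which has $w_m\neq0$.
Therefore {\it $M_-$ is essential exactly when {\rm (H)} holds}.

If (H) holds, then $\varepsilon=0$ in (\ref{eq:image}), so $\sigma^*$ is the identity on $H^*(\bar N)$.
By Lemma \ref{lem:euler},
$$
P_L=[m'+1](1+y^m)(1+y^{l-1}).
$$

If (H) fails, then $w(\xi)=1$ and $w(\bar M_-)=(1+t)^l$.
So the normal bundle of $\bar M_-$ in $\RP^{2l-1}$ has total Stiefel--Whitney class $(1+t)^l$.
By Lemma \ref{lem:inv}\,(1), $\iota_+^*$ is the identity on $H^*(\bar N)$.
By Lemma \ref{lem:LH}, $\rho_{-*}$ is onto and $\rho_-^*$ is injective.
Hence
$$
\mathrm{im}(\sigma^*-1)=\mathrm{im}(\iota_-^*-1)\cong\binom{l}{m+1}\,t^{m'}H^*(\bar M_-).
$$
The Poincar\'e polynomial of $\bar N$ is $[l](1+y^m)(1+y^{m'})$, and this is $P_L$ when the binomial coefficient is even.
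When it is odd we subtract $y^{m'}[m+1](1+y^m)$, and obtain $P_L=[l+m'](1+y^m)$, where $l+m'=n-m+1$.

\subsection{The two remaining homogeneous hypersurfaces}

These are the principal orbits of $SO(5)$ on the unit sphere of $\Lambda^2\R^5$ and of $U(5)$ on that of $\Lambda^2\C^5$.
Let $M_-$ be the orbit of $e_1\wedge e_2$ and $M_+$ the orbit of $(e_1\wedge e_2+e_3\wedge e_4)/\sqrt2$.
Then $(m_+,m_-)$ is $(2,2)$ and $(4,5)$, respectively.
The Grassmannian $Gr_2(\C^5)\subset\CP^9$ has degree $5$.
In the first case $\bar M_-$ is its real locus, which therefore meets a generic real linear subspace of complementary dimension in an odd number of points.
In the second case $\bar M_-$ is its preimage under $\RP^{19}\to\CP^9$, which is dual to $5t^6\neq0$.
So $M_-$ is essential in both cases.

The normal space of $M_+$ at the above point is spanned by the orbit of $e_1\wedge e_2-e_3\wedge e_4$ under the isotropy group.
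In the first case $M_+$ contains the unit sphere of $\Lambda^2_+\R^4$, along which the normal space is $\Lambda^2_-\R^4$.
So $\bar M_+$ contains a linear $\RP^2$ on which its normal bundle has total class $(1+t)^3$.
In the second case $M_+$ contains the unit sphere of the $SU(4)$-invariant real form $\R^6\subset\Lambda^2\C^4$, and the normal space at a point $x$ of this sphere is $\sqrt{-1}\,(x^\perp\cap\R^6)$.
So $\bar M_+$ contains a linear $\RP^5$ on which its normal bundle is $T\RP^5$, with total class $(1+t)^6$.
As $\binom32$ and $\binom64$ are odd, $\varepsilon=1$ in both cases.
With $a=m_-+1$, Lemma \ref{lem:euler} and (\ref{eq:image}) give
$$
P_L=(1+y^s)\bigl([a](1+y^{m_+})-y^{m_+}[a-m_+]\bigr)=(1+y^s)[s+1].
$$
This completes the proof of Theorem \ref{thm:C}.

\section{Concluding remarks}

For the wide Gauss images, Corollary \ref{cor:int} is the inequality $\#(L\cap\phi(L))\geq\dim H^*(L)$ which is familiar for real forms.
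In the last three rows of the table it is weaker.
For instance, if $g=4$ and the multiplicities are $(1,k)$, then $L$ is wide for even $k$, whereas for odd $k$ the rank of $HF(L)$ is $2k+2$ and $\dim H^*(L)=4k+4$.
Our arguments do not decide whether this loss is realized by a Hamiltonian isotopy.

\smallskip

\noindent
{\bf Question.}
Let $g=4$ and let $M_-$ be essential.
Is there a Hamiltonian image of $L$ which meets $L$ transversally in fewer than $\dim H^*(L)$ points?
Is the bound $2(m_-+1)$ attained?

\end{document}
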